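\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\It}{\widetilde{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[Matrix integrals and stable cohomology]{Supersymmetric matrix integrals and the stable cohomology of the Kontsevich compactification.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barannikov attached to a solution $S$ of the noncommutative quantum master equation a homology class $c_S$ of the Kontsevich compactification, and a matrix integral which pairs $c_S$ with products of $\psi$-classes. We prove that in degrees at most $2g-2$ the rational cohomology of the compactification is freely generated by the $\psi$-classes. In these degrees the integral therefore determines $c_S$. The range of the cohomological statement is sharp: with one marked point, the Betti number in degree $2g-1$ grows faster than $(g-3)!$. We also evaluate, in all degrees, the class and the integral defined by any unital Frobenius superalgebra with a homotopy invertible odd derivation. The formula shows that the $gl(N|N)$ integral proposed for odd inner products is trivial, and that odd parameters repair it.
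\end{abstract}

\maketitle

\emph{Notations}. The ground field $\Bbbk$ has characteristic zero, $R$ is a supercommutative $\Bbbk$-algebra, and $[\,,]$ is the supercommutator. Homology and cohomology are rational, with scalars extended when needed. The weight filtration is $W$, and its graded pieces are $\Gr_w$. The pair $(g,n)$ satisfies $n\geq 1$ and $2g-2+n>0$.

\section{Batalin-Vilkovisky geometry and the compactification.}

\subsection{The Kontsevich compactification.}

Let $\pi:\Mb_{g,n}\to X=X_{g,n}$ be the compact Hausdorff quotient which forgets the moduli of the components without marked points (\cite{K1}, \cite{L1}, \cite{Z}). A point of $X$ is given by a smooth pointed curve $C$, with a marked point on each connected component, and a finite set of further points of $C$ divided into \emph{clusters}. Each cluster has a label $\gamma\geq0$. A cluster of $m$ points is a node if $(\gamma,m)=(0,2)$. Otherwise it records a contracted curve from $\Mb_{\gamma,m}$; the type $(0,1)$ does not occur. Gluing the clusters must make $C$ connected, and $C$ with all these points must be stable.

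The \emph{defect} of a cluster is $\gamma+m-1\geq1$. If the components of $C$ have genera $g_1,\ldots,g_r$, the sum $\delta$ of the defects satisfies
\begin{equation}\label{defect}
2\delta=2g-2+\sum_{i=1}^r(2-2g_i).
\end{equation}

The space $X\times\R_+^n$ is a union of orbicells $\R_+^{Edge(G)}$, indexed by the stable ribbon graphs $G$ with $n$ numbered faces. We view a vertex of $G$ as a connected oriented surface with at least one flag on each boundary circle. Gluing along the edges gives a surface of genus $g$ with $n$ boundary circles. The map to $\R_+^n$ is given by the perimeters $\rho_i$ of the faces. If $l_1,l_2,\ldots$ are the lengths of the consecutive sides of the $i$-th face, the cotangent class $\psi_i\in H^2(X)$ is represented by the form $\omega_i=\sum_{a<b}d(l_a/\rho_i)\,d(l_b/\rho_i)$ of \cite{K1}.

\subsection{Even and odd inner products.}

Let $V$ be a finite-dimensional super vector space with an even or odd symmetric inner product $B$. Barannikov \cite{B1} defined a Batalin-Vilkovisky operator $\Delta$ on products of nonempty cyclic words, with letters in $\Pi V$ or in $V$ respectively. By a \emph{solution} we mean an even series $S=\sum\hbar^{2\gamma-1+i}S_{\gamma,i,m}$ such that
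\[
\hbar\Delta S+\tfrac12\{S,S\}=0,\qquad S_{0,1,1}=S_{0,1,2}=0.
\]
Here $S_{\gamma,i,m}$ consists of products of $i$ words of total length $m$. Put these tensors at the vertices of $G$ and contract with $B$ along the edges. The result is denoted $c_S(G)$.

\begin{proposition}[\cite{B1}, sections 10 and 11]
The chain $\sum_G c_S(G)\,G/|\mathrm{Aut}\,G|$ is a cycle. Its class $c_S\in H_*(X_{g,n})$ is invariant under $\mathbb S_n$ for even $B$ and anti-invariant for odd $B$.
\end{proposition}

The main theorems of \cite{B2} expand two matrix integrals, for the algebras $End(\Bbbk^{N|N})$ and $q(N)$, as pairings of $c_S$ with cocycles. Such cocycles go back to \cite{K2}. They are studied for general algebras in \cite{CL}, \cite{H2} and \cite{B3}. The class for $q(N)$ is identified with a series in the $\psi_i$ in \cite{B2} and \cite{B3}. We compute the class for every unital algebra (Theorem \ref{formula}) and show how much of the cohomology these classes account for (Theorems \ref{stable} and \ref{sharp}). We know of no earlier computation of $H^*(X)$ in a range of degrees growing with $g$.

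\section{Supersymmetric matrix integrals.}

\subsection{Arbitrary algebra.}

Let $A$ be a unital associative $R$-superalgebra, free of finite rank. Let $\tr$ be a trace, of parity opposite to that of $B$, such that $\tr(ab)$ is nondegenerate. Let $I$ be an odd derivation with $\tr\circ I=0$, and let $\It$ be a self-adjoint odd operator with $[I,\It]=1$. No condition is imposed on $I^2$.

The algebra defines an open topological field theory (\cite{CL}). Write $Z_{\gamma,b}(a_1,\ldots,a_b)$ for the amplitude of the surface of genus $\gamma$ with $b$ boundary circles, where $a_j$ is the product of the insertions on the $j$-th circle. We have $Z_{0,1}=\tr$, and gluing is contraction with the tensor $\sum e_\mu\otimes e^\mu$ inverse to the pairing. Each argument of $Z_{\gamma,b}$ annihilates supercommutators. For an odd trace, the signs are twisted by the determinant of the set of boundary circles.

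The cochain $c_A(G)$ is the contraction of the amplitudes of the vertices of $G$, with $\It$ inserted on every edge. Substituting $A$-valued variables in $S_{\gamma,i,m}$ and applying $Z_{\gamma,i}$ gives a function $S_A$. Let $\mathcal Z(S,A)$ be the Wick expansion of $\exp(S_A/\hbar)$ with the propagator $B\otimes\It$. If $\It^2=0$, this is the expansion of the normalized integral
\[
\int_{\ker\It}\exp\frac1\hbar\Bigl(-\frac12\tr\circ B^{-1}(Ix,x)+S_A(x)\Bigr)dx .
\]
As in \cite{B2}, the Feynman rules give
\begin{equation}\label{feyn}
\log\mathcal Z(S,A)=\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\,\langle c_S,c_A\rangle_{X_{g,n}} .
\end{equation}
For the two algebras of loc.cit., $Z_{\gamma,b}$ is the product of the traces times a nonzero constant $\pm\kappa^{\gamma+b-1}$. The factor $\kappa$ can be absorbed in the normalization of the trace, and one recovers the integrals of loc.cit.

\begin{theorem}\label{formula}
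Let $\eta\in A$ be any odd element with $I(\eta)=1$, for example $\It(1)$. Then $c_A$ is a cocycle, and its class in $H^*(X_{g,n})$ is
\begin{equation}\label{main}
\sum_{d_1,\ldots,d_n\geq0}\pm\, Z_{g,n}\bigl(\eta^{2d_1+1},\ldots,\eta^{2d_n+1}\bigr)\prod_{i=1}^n\frac{(2d_i)!}{d_i!}\,\psi_i^{d_i}.
\end{equation}
The sign is fixed by the orientation conventions and depends only on $g$, $n$, $\sum d_i$ and the parity of the trace.
\end{theorem}

\begin{proof}
We adjoin odd scalars $\xi,\zeta,\vartheta_e$ to $R$, so that the computations involve even elements and even operators.

\emph{Empty boundary circles.} We claim that $Z_{\gamma,b}$ vanishes if one of its arguments is $1$. For $b=1$ this follows from $1=I(\eta)$ and the invariance of the amplitudes under $I$. For $b\geq2$ an empty circle inserts $z(1)$, where $z(c)=\sum e_\mu ce^\mu$. We use a classical identity for this Higman map. Put $D=\xi I$, and apply $x\otimes y\mapsto xcD(y)$ to $\sum ae_\mu\otimes e^\mu=\sum e_\mu\otimes e^\mu a$. This gives
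\[
z(c)D(a)=\Bigl[a,\sum e_\mu cD(e^\mu)\Bigr].
\]
Hence $Z_{0,2}(c,Da)=\tr(z(c)D(a))=0$. Taking $a=\zeta\eta$, we get $Z_{0,2}(c,1)=0$ for all $c$, so $z(1)=0$.

\emph{Change of $\It$.} Let $\It_t=\It+tK$ be the line joining two choices of $\It$. The even operator $Y=\frac12(\It K-K\It)$ is self-adjoint, and $[I,Y]=K$. Let $W_G$ be the contraction with the operator
\[
T_e=1+\vartheta_e\It_t+\vartheta_e\zeta Y
\]
on the edge $e$. The coefficient of $\prod\vartheta_e$ in $W_G$ is $c_t(G)+\zeta b_t(G)$, where $c_t$ is the cochain defined by $\It_t$ and $b_t$ is another cochain. By the gluing rule, setting $\vartheta_e=0$ gives $W_{G/e}$. It gives zero if contracting $e$ leaves a face without sides, by the first step. Now $[\xi I,T_e]=\vartheta_e\xi T_e+\zeta\xi\,\partial_tT_e$, so invariance under $I$ gives
\[
\Bigl(\sum_e\vartheta_e\Bigr)\xi\,W_G+\zeta\xi\,\partial_tW_G=0 .
\]
The coefficient of $\prod\vartheta_e$ says that $c_t(\partial G)=0$ and $\partial_tc_t(G)=\pm b_t(\partial G)$. Thus $c_A$ is a cocycle whose class does not depend on $\It$.

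\emph{A special choice.} Define $\It$ by $\vartheta\It(x)=\frac12(\vartheta\eta\,x+x\,\vartheta\eta)$. It is self-adjoint and satisfies $[I,\It]=1$. For $\zeta=0$ we have $T_e(x)=(1+\frac12\vartheta_e\eta)\,x\,(1+\frac12\vartheta_e\eta)$. Therefore $W_G=Z_{g,n}(w_1,\ldots,w_n)$, where $w_i$ is the ordered product of the factors $1+\frac12\vartheta_e\eta$ along the $i$-th face. If the sides of this face carry $\vartheta_1,\vartheta_2,\ldots$, possibly with repetitions, then
\[
w_i=\sum_k(-1)^{k(k-1)/2}\,2^{-k}\sigma_k\,\eta^k,\qquad
\sigma_k=\sum_{a_1<\cdots<a_k}\vartheta_{a_1}\cdots\vartheta_{a_k}.
\]
The term $k=0$ contributes nothing, by the first step. Nor do the other even $k$, since $\eta^{2d}=\frac12[\eta,\eta^{2d-1}]$.

Put $\vartheta_e=dl_e$. In the exterior algebra,
\[
\sigma_{2d+1}=\sigma_1\sigma_2^{\,d}/d!=\rho_i^{2d}\,d\rho_i\,\omega_i^d/d! .
\]
Since $\sum l_e=\frac12\sum\rho_i$, the number $c_A(G)$ is the integral of $e^{-\sum\rho_i/2}W_G$ over $\R_+^{Edge(G)}$. (This description of such cochains comes from Costello's forms, see \cite{H1}.) To evaluate on a cellular cycle, integrate first at fixed generic perimeters, as in \cite{K1}. This gives the value of $\prod\psi_i^{d_i}$ on the cycle. The remaining integrals are $\int_0^\infty\rho^{2d}e^{-\rho/2}d\rho=2^{2d+1}(2d)!$, and (\ref{main}) follows.
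\end{proof}

\subsection{Odd inner product.}\label{odd}

Let $A=End(R^{N|N})$ with the supertrace, and let $I=[\Lambda,\cdot]$ with $\Lambda$ odd and invertible. We take $\eta=\frac12\Lambda^{-1}$. The class (\ref{main}) becomes
\[
\sum\pm\,\theta_{d_1}\cdots\theta_{d_n}\,\psi_1^{d_1}\cdots\psi_n^{d_n},\qquad
\theta_d=\frac{(2d)!}{d!}\tr\eta^{2d+1}.
\]
The $\theta_d$ are odd elements of $R$. Theorem 1 of \cite{B2} is the case $R=\Bbbk$. There all $\theta_d$ vanish, so the class is zero and $\mathcal Z(S,A)=1$ for every $S$.

Take instead the exterior algebra $R$ on $\epsilon_1,\ldots,\epsilon_N$. Let $\eta$ be the direct sum of the $(1|1)$ blocks $\left(\begin{smallmatrix}\epsilon_a&1\\ \nu_a&0\end{smallmatrix}\right)$, with distinct nonzero $\nu_a\in\Bbbk$, and put $\Lambda=\frac12\eta^{-1}$. Then $\tr\eta^{2d+1}=\pm(2d+1)\sum_a\nu_a^d\epsilon_a$. So $\theta_0,\ldots,\theta_{N-1}$ are free odd generators of $R$.

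This integral is not trivial. Let $V$ have even basis vectors $x_1,\ldots,x_4$ and dual odd ones $y_1,\ldots,y_4$. Writing cyclic words in parentheses, put
\[
S=(x_1x_2x_3)-(x_1x_3x_2)+\hbar\,(y_1)(y_2)+\hbar\,(y_3)(y_4)+\hbar^2(x_4).
\]
Then $\Delta S=0$. Also $\{S,S\}=0$, because the brackets produce only commutators and empty words. For $g=n=2$, one graph with four edges contributes, up to the numbering of its faces. One face surrounds a tripod and has $\sigma_3=8\vartheta_1\vartheta_2\vartheta_3$. The other has $\sigma_1=2\vartheta_4$. The two cubic terms contribute equally, as one sees by exchanging the indices $1$ and $2$. Hence $\hbar^4\theta_0\theta_1$ occurs in $\log\mathcal Z$.

\subsection{Even inner product.}\label{even}

Let $A=q(N)$ with its odd trace, and let $I=[\Lambda,\cdot]$ with $\Lambda=\Pi\,\mathrm{diag}(\lambda_1,\ldots,\lambda_N)$. Up to a nonzero constant, (\ref{main}) becomes
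\[
\sum\pm\,t_{d_1}\cdots t_{d_n}\,\psi_1^{d_1}\cdots\psi_n^{d_n},\qquad
t_d=\frac{(2d-1)!!}{2^{d+1}}\sum_a\lambda_a^{-2d-1}.
\]
This recovers Theorem 2 of \cite{B2}. The functions $t_0,\ldots,t_{N-1}$ are algebraically independent.

\subsection{What the integrals determine.}

\begin{theorem}\label{stable}
For every $n$, the homomorphism
\[
\Q[\psi_1,\ldots,\psi_n]\longrightarrow H^*(X_{g,n})
\]
is an isomorphism in cohomological degrees $j\leq2g-2$. Consequently, for every solution $S$, the integrals of \S\ref{even} (for even $B$) or of \S\ref{odd} with odd parameters (for odd $B$), taken for all $N$, determine the components of $c_S$ in $H_j(X_{g,n})$ for $j\leq 2g-2$.
\end{theorem}

The second assertion follows from the first. Each coefficient of $\hbar$ in (\ref{feyn}) is a polynomial in finitely many $t_d$ or $\theta_d$, and these are free variables for large $N$. Since $c_S$ is invariant, respectively anti-invariant, the coefficients of these polynomials give all the numbers $\langle c_S,\prod\psi_i^{d_i}\rangle$.

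\begin{theorem}\label{sharp}
As $g\to\infty$,
\[
\dim H^{2g-1}(X_{g,1})\geq\Bigl(\frac{2}{9!\,e}+o(1)\Bigr)(g-3)!\,(\log g)^9 .
\]
\end{theorem}

By Theorem \ref{formula}, no nonzero class of odd degree comes from a unital algebra. So the classes $c_A$ cease to span the cohomology exactly in degree $2g-1$, for $n=1$ and large $g$.

An ordinary ribbon graph has degree at least $2g-1$. The components of $c_S$ in Theorem \ref{stable} therefore involve the quantum terms of $S$, as in the example of \S\ref{odd}. We do not decide whether the integrals determine the higher components of $c_S$. The rest of the paper proves Theorems \ref{stable} and \ref{sharp}.

\section{Spaces of clusters.}

Regard a point of $U^{2\delta}$ as a graph with $\delta$ edges and with vertices in the space $U$. Loops and multiple edges are allowed. Its connected components, labelled by their first Betti numbers, form a system of clusters of total defect $\delta$. Let $F_\delta(U)$ be the space of all such systems, with the quotient topology. For finite $U$ these are the weighted partitions of \cite{L2}. Let
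\[
F_{\delta,k}(U)\subset F_\delta(U\sqcup\{1,\ldots,k\})
\]
be the open and closed subset where each of the $k$ extra points lies in a cluster meeting $U$.

For a finite pointed set $K$, let $L_{\delta,k}(K)$ be the vector space with basis $F_{\delta,k}(K-*)$. This is a functor: a graph is pushed forward, and it goes to zero if a vertex goes to the base point. Apply it degreewise to a finite pointed simplicial set $K$. Realization commutes with finite products and quotients, so the homology of $L_{\delta,k}(K)$ is the Borel-Moore homology of $F_{\delta,k}(|K|-*)$. It depends only on the pointed homotopy type of $K$ (\cite{P2}).

\subsection{Clusters on graphs.}

\begin{lemma}\label{graphs}
If $K$ is a finite connected pointed graph, then $H_q(L_{\delta,k}(K))=0$ for $q<2(\delta-k)$.
\end{lemma}

\begin{proof}
We use induction on $\delta$, the case $\delta=0$ being trivial. We may take $K$ to be a wedge of circles. Then $U=K-*$ is a union of open intervals, which we place one after another to order $U$. The systems with $b$ points in $U$ form open cells of dimension $b$. The differential of the cellular complex $C$ is the signed sum of the mergers of two neighbouring points of an interval. Merging points of different clusters unites the clusters and adds their labels. Merging points of one cluster raises its label by one.

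Choose a root $a$ of each system $x$: the extra point $1$ if $k>0$, and the first point of $x$ if $k=0$. Let $\beta(x)$ consist of the other points of the cluster of $a$. If $k=0$ and this cluster has positive label, include $a$ in $\beta(x)$ as well. The set $\beta(x)$ is nonempty, and a merger $x\to x'$ maps $\beta(x)$ to $\beta(x')$. The chains of the simplex on $\beta(x)$ therefore give an exact sequence of complexes
\[
\cdots\to D_2\to D_1\to C\to0,\qquad D_s=\bigoplus_x\Q x\otimes\textstyle\bigwedge^s\Q^{\beta(x)} .
\]
It suffices to show that $H_q(D_s)=0$ for $q<2(\delta-k)-s+1$.

The generators of $D_s$ are pairs $(x,T)$ with $T\subset\beta(x)$ and $|T|=s$. Merging two points of $T$ gives zero. Identify $\{a\}\cup T$ to one point, lower the label of its cluster by one if $a\in T$, and erase this cluster if it now has type $(0,1)$. This operation is reversible and commutes with the mergers that keep the points of $\{a\}\cup T$ distinct. It produces a system of defect $\delta-s$ on the quotient.

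Suppose $k>0$, and let $s'=|T\cap U|$. Fix the extra points in $T$ and the number of points of $T$ on each interval. This splits $D_s$ into cellular complexes of spaces $F_{\delta-s,k'}(K'-*)$, shifted up by $s'$, with $K'$ a connected graph. If $s'=0$, then $k'=k-s$, and by induction the homology vanishes below $2(\delta-k)$. If $s'>0$, then $k'=k-1-s+s'$, and it vanishes below $2(\delta-k)+2-s'$. Both bounds suffice.

Suppose $k=0$, and write $T=\{b_1<\cdots<b_s\}$. Now $x$ lives on the part of $U$ from $a$ onwards. The one-point compactification of this part is connected, and so is its quotient by $\{a\}\cup T$. Split $D_s$ according to the intervals containing $a,b_1,\ldots,b_s$. If $a$ and $b_1$ lie on different intervals, the summand is the cellular complex of some $F_{\delta-s}(K'-*)$, shifted by $s+1$. Its homology vanishes below $2(\delta-s)+s+1$, as required.

If $a$ and $b_1$ lie on the same interval, the cells with $a=b_1$ form a subcomplex. It computes the homology of some $L_{\delta-s,0}(K')$, shifted by $s$. The quotient complex, where $a<b_1$, computes that of $L_{\delta-s,0}(K'\vee S^1)$, shifted by $s+1$. The additional circle is the segment $[a,b_1]$ with its ends identified. Up to sign, the connecting map is induced by collapsing this circle. It is surjective on homology, because the collapse has a section. The homology of the summand thus embeds in that of the quotient complex, which again vanishes below $2(\delta-s)+s+1$.
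\end{proof}

Let $t(K)=\Q[K]/\Q[*]$. The next argument follows Pirashvili's treatment of higher Hochschild homology \cite{P2}.

\begin{lemma}\label{res}
The functor $L_{\delta,k}$ has a finite resolution whose $i$-th term is a sum of functors $P\otimes_{\mathbb S_m}t^{\otimes m}$, with $P$ a representation of $\mathbb S_m$ and $i+m\geq2(\delta-k)$.
\end{lemma}

\begin{proof}
By \cite{P1}, cross-effects identify functors on finite pointed sets with representations of the category of finite sets and surjections. The $t^{\otimes m}$ correspond to the representable projectives. The representation corresponding to $L_{\delta,k}$ is finite-dimensional, since a system has at most $2\delta$ points. So it has a finite minimal resolution by sums of functors $P\otimes_{\mathbb S_m}t^{\otimes m}$. By minimality, the differential has no components between terms with the same $m$.

Evaluate on a wedge $K$ of many circles. Each summand contributes the nonzero space $P\otimes_{\mathbb S_m}H_1(K)^{\otimes m}$ in total degree $i+m$. The map of degree two on each circle acts on this space by $2^m$. The differentials of the spectral sequence therefore preserve $m$, so they all vanish. Lemma \ref{graphs} now gives $i+m\geq2(\delta-k)$.
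\end{proof}

\subsection{Clusters on curves.}

Let $U$ be a finite disjoint union of connected smooth affine curves, $a$ of which are copies of $\C$. Assume $\delta>0$ if $a>0$. Let $F^c\subset F_\delta(U)$ be the open and closed set of systems whose gluing makes $U$ connected. Let $F^\circ\subset F^c$ be the open set of systems with at least two points on each copy of $\C$.

\begin{lemma}\label{curves}
(i) If $U$ has a component other than $\C$, then $H^q_c(F^\circ)=0$ for $q<2\delta+a$.

(ii) If all components are copies of $\C$ and $\delta>a$, the same holds, except that $H_c^{3a}(F^\circ)=\Q$. Moreover, every class in $H_c^{2\delta+a}(F^\circ)$ comes from the compactly supported cohomology of the open subset where all clusters are nodes.
\end{lemma}

\begin{proof}
A system in $F^c$ meets every copy of $\C$. For a set $J$ of copies, let $F_J\subset F^c$ be the closed set of systems with just one point on each of them. There is a Mayer-Vietoris spectral sequence converging to $H^*_c(F^\circ)$, in which $H_c^q(F_J)$ has total degree $q+|J|$.

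Let $U_J$ be $U$ with the copies in $J$ removed. If $U_J$ is empty, then $F_J=\C^a$, which contributes $\Q$ in degree $3a$. Otherwise $F_J=\C^J\times F'_J$, where $F'_J$ is open and closed in the part of $F_{\delta,|J|}(U_J)$ that meets all the remaining copies of $\C$. This part is a cross-effect of $L_{\delta,|J|}$. By Lemma \ref{res}, its cohomology is built from subquotients of sums of spaces $H_c^*(U_J)^{\otimes m}$, shifted up by $i\geq2(\delta-|J|)-m$. Only tensors involving each of the $a-|J|$ remaining copies occur. Now $H_c^0(U_J)=0$, and $H^*_c(\C)$ lies in degree two. So the total degree is at least
\[
3|J|+i+m+(a-|J|)\geq2\delta+a .
\]
This proves everything but the last assertion.

In case (ii), let $\phi$ be the proper map $z\mapsto z^2$ on every copy. It preserves the $F_J$, so it acts on $H_c^*(F^\circ)=H_c^*(F^c,\bigcup_{J\neq\emptyset} F_J)$. The terms above have degree $3|J|+i+2m$, and $\phi$ acts on them by $2^{|J|+m}$. In degree $2\delta+a$ we must have $m=a-|J|$. So the only eigenvalue in this degree is $2^a$.

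The map $\phi$ also preserves the filtration by the number $b$ of points of a system. The $b$-th stratum is a union of finite quotients of products of configuration spaces of $\C$. These products are complements of diagonal arrangements in $\C^b$. By the Goresky-MacPherson formula, their $H_c^{b+m}$ is built from the groups $H_c^{2m}(\C^m)$ of the $m$-dimensional diagonals, so $\phi$ has the eigenvalue $2^m$ on it. In degree $2\delta+a$, the eigenvalue $2^a$ therefore occurs only for $b=2\delta$. Hence $H_c^{2\delta+a}(F^\circ)$ restricts to zero on the closed set $b<2\delta$. Its complement is the set where all clusters are nodes.
\end{proof}

\section{The stable cohomology.}

We prove the first assertion of Theorem \ref{stable}. Since $X$ is connected, we may assume $g\geq2$.

\subsection{Reduction to rational components.}

Let $X_\tau\subset X$ be the locus where the pointed curve $C$ has a given topological type $\tau$. The defect $\delta$ is upper semicontinuous, and $\tau$ is locally constant where $\delta$ is constant. The largest value, $\delta=g-1+n$, is attained on the closed stratum $X_0$ where $C$ consists of $n$ rational curves.

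Suppose that $C$ has $r$ components, of which $a$ are rational with one marked point and $b$ are rational with two. Let $\mathcal T$ be the product of the Teichm\"uller spaces of the other components, and $\Gamma$ the product of their pure mapping class groups. Put $\mathcal G=\mathrm{Aff}(\C)^a\times(\C^*)^b$, and let $U$ be $C$ without its marked points. Then
\begin{equation}\label{strat}
X_\tau\cong(\mathcal T\times F^\circ)/(\Gamma\times\mathcal G),
\end{equation}
where we use a topological trivialization of the universal curve over $\mathcal T$.

This is clear for the underlying sets. To compare the topologies, distribute $2\delta$ further points, grouped in pairs, over the components in all ways that connect them. In the resulting products of Deligne-Mumford spaces, take the locus of curves consisting of a smooth curve of type $\tau$ and rational tails carrying only new points. Gluing the pairs maps this locus onto $X_\tau$. That map is proper, since the locus is the full preimage of $X_\tau$ in a compact space. Contracting the tails maps it properly onto the right side of (\ref{strat}). The two maps have the same fibres, which proves (\ref{strat}).

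Replace $\Gamma$ by a torsion-free normal subgroup $\Gamma'$ of finite index; this is harmless for vanishing statements. A ribbon graph of type $(g_i,n_i)$ has at least $2g_i-1+n_i$ edges. So $H_c^*(\mathcal T/\Gamma')$, with any local coefficients, vanishes below $\sum'(2g_i-1)$, the sum being over the factors of $\mathcal T$. If $r>a$, Lemma \ref{curves}(i) and the Leray spectral sequence show that $H_c^*((\mathcal T\times F^\circ)/\Gamma')$ vanishes below $\sum'(2g_i-1)+2\delta+a$.

The connected group $\mathcal G$ acts properly with finite stabilizers, and $H^*_c(\mathcal G)$ begins in degree $3a+b$. In the Leray spectral sequence of the quotient map the lowest corner survives. So passing to the quotient lowers the first nonzero degree by $3a+b$. By (\ref{defect}),
\[
H_c^j(X_\tau)=0\quad\text{for}\quad j<{\textstyle\sum'}(2g_i-1)+2\delta-2a-b=2g-2+(r-a).
\]
Thus $H_c^j(X-X_0)=0$ for $j\leq2g-2$. The restriction
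\begin{equation}\label{restr}
H^j(X)\to H^j(X_0)
\end{equation}
is therefore bijective for $j<2g-2$ and injective for $j=2g-2$.

Now $X_0=F^\circ/\mathrm{Aff}(\C)^n$. Let $\widehat X_0\subset F^\circ$ be the compact set where, on each copy of $\C$, the smallest disc containing the points of the system is the unit disc. Then $F^\circ\cong\C^n\times\R_+^n\times\widehat X_0$. Since $2\delta+n=2g-2+3n$, Lemma \ref{curves}(ii) gives $\widetilde H^j(\widehat X_0)=0$ for $j<2g-2$.

The torus $(S^1)^n$ acts on $\widehat X_0$ with finite stabilizers, with quotient $X_0$ and Chern classes $\pm\psi_i$. The spectral sequence of the Borel construction shows that $\Q[\psi_1,\ldots,\psi_n]\to H^*(X_0)$ is bijective below degree $2g-2$. It also gives an exact sequence
\begin{equation}\label{edge}
0\to\Q[\psi_1,\ldots,\psi_n]_{2g-2}\to H^{2g-2}(X_0)\to H^{2g-2}(\widehat X_0).
\end{equation}
This proves the theorem, except for surjectivity in degree $2g-2$.

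\subsection{Weights.}\label{weights}

The equivalence relation defining $X$ is closed and constructible, hence Zariski closed. The fibre powers of $\Mb_{g,n}$ over $X$ thus form a simplicial projective variety. By proper descent it has the cohomology of $X$. So $H^*(X)$ carries a mixed Hodge structure (\cite{D}). The same holds for pairs of closed subsets with algebraic preimages, compatibly with $\pi^*$ and with the long exact sequences.

Stratify $X$ by the combinatorial type of $C$ together with its clusters. A stratum is a finite quotient $M/G$, where $M$ is a product of spaces $\M_{h,m}$. Its preimage is $(M\times\Phi)/G$, where $\Phi=\prod\Mb_{\gamma,m}$ is the product over the clusters which are not nodes. On the stratum, $\pi^*$ is the inclusion of a K\"unneth summand. The cone of $\pi^*$ therefore gives an exact sequence of mixed Hodge structures
\begin{equation}\label{cone}
H^j(X)\to H^j(\Mb_{g,n})\to E^j\to H^{j+1}(X),
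\end{equation}
where $E^j$ is an iterated extension of subquotients of the degree $j$ parts of
\begin{equation}\label{pieces}
\bigl(H_c^*(M)\otimes\widetilde H^*(\Phi)\bigr)^G .
\end{equation}
The spaces $\Mb_{\gamma,m}$ are connected, have pure cohomology, and have $H^1=0$. So (\ref{pieces}) has weights at least two, and
\begin{equation}\label{w1}
W_1H^j(X)=0\quad\text{for } j>0 .
\end{equation}

Let $O\subset X_0$ be the open set where all clusters are nodes, and let $\widehat O$ be its preimage in $\widehat X_0$. The set $O$ is a disjoint union of finite quotients of products of spaces $\M_{0,m}$, of dimension $2\delta-2n=2g-2$. These products are complements of hyperplane arrangements. So $H_c^j(O)$ vanishes for $j<2g-2$ and has weight zero for $j=2g-2$. The vanishing implies $H_c^{2g-2}(O)=H_c^{2g-2}(\widehat O)$. By Lemma \ref{curves}(ii), this group maps onto $H^{2g-2}(\widehat X_0)$.

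It follows from (\ref{edge}) that $H^{2g-2}(X_0)$ is spanned by polynomials in the $\psi_i$ and by classes of weight zero. Given $\alpha\in H^{2g-2}(X)$, subtract a polynomial so that its restriction to $X_0$ has weight zero. The map (\ref{restr}) is injective and strict for weights. So the difference lies in $W_0H^{2g-2}(X)$, which is zero by (\ref{w1}). Theorem \ref{stable} is proved.\qed

\section{The first unstable degree.}

We prove Theorem \ref{sharp}. Let $n=1$ and $g\geq2$. As Payne and Willwacher \cite{PW} did for $\M_{g,n}$, we study weight eleven. We use two known results. First, $H^j(\Mb_{\gamma,m})=0$ for odd $j\leq9$ (\cite{BFP}). Second, $H^{11}(\Mb_{\gamma,m})=0$ unless $\gamma=1$ and $m\geq11$. In that case it is $H^{11,0}\oplus H^{0,11}$, and each summand is the irreducible $\mathbb S_m$-module with partition $(m-10,1^{10})$ (\cite{CLP}).

By the first result, the compactly supported cohomology of a locally closed union of Deligne-Mumford strata has no odd weights below eleven. The weight eleven part of (\ref{pieces}) is thus $(W_0H_c^*(M)\otimes H^{11}(\Phi))^G$. By the second result and (\ref{cone}), $\Gr_{11}H^{j+1}(X)=\Gr_{11}E^j$.

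\subsection{Concentration in one degree.}

Let $\M^{irr}_{h,k}\subset\Mb_{h,k}$ be the open set of irreducible curves.

\begin{lemma}\label{irr}
$W_0H_c^q(\M^{irr}_{h,k})=0$ for $q>2h+k-3$.
\end{lemma}

\begin{proof}
Weight zero cohomology is the cohomology of the Berkovich space over the trivially valued field $\C$ (\cite{Be}). For $\Mb_{h,k}$ this space deformation retracts, compatibly with the strata, onto the moduli space of tropical curves with edge lengths in $(0,\infty]$ (\cite{ACP}). So our group is $H^q_c$ of the locus where the edges of finite length connect all vertices.

Fix the underlying stable graph. Before dividing by its automorphisms, the corresponding part of the locus has one cell for each set of edges whose removal leaves the graph connected. These are the edges of infinite length. Such sets are the independent sets of the cographic matroid. The independence complex of a matroid has reduced homology only in its top degree. So there is cohomology only in the dimension of the cells whose finite edges form a spanning tree. A stable graph has at most $2h+k-2$ vertices, and the lemma follows.
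\end{proof}

Stratify $X$ more coarsely, fixing only the types of the clusters which are not nodes. The description (\ref{pieces}) remains valid with $M=\M^{irr}_{h,1+m}$. Here $m$ is the total number of points in these clusters, and $g-h$ is their total defect.

A stratum contributes in weight eleven only if some cluster has label $1$ and $m_0\geq11$ points. That cluster has defect $m_0$. The number of points in any cluster is at most twice its defect. Hence $2h+m\leq2g-11$. By Lemma \ref{irr}, $\Gr_{11}E^j=0$ for $j>11+(2g-13)=2g-2$. So $\Gr_{11}H^j(X)=0$ for $j\geq2g$.

For $j\leq2g-2$, the group $H^j(X)$ has only even weights, by Theorem \ref{stable} and (\ref{w1}). Thus weight eleven occurs only in degree $2g-1$, and
\begin{equation}\label{dim}
\dim\Gr_{11}H^{2g-1}(X)=-2e_g,\qquad e_g=\sum\chi\Bigl(\bigl(W_0H_c^*(M)\otimes H^{11,0}(\Phi)\bigr)^G\Bigr).
\end{equation}
The sum may be taken over the finer strata of \S\ref{weights}.

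\subsection{The Euler characteristic.}

We use the symmetric function calculus of \cite{GK}. Let $p_d$ be the power sums, $s_{\bullet}$ the Schur functions, $\langle\,,\rangle$ the Hall product and $\mu$ the M\"obius function. Put
\[
H_k=\exp\sum_{d\geq1}\frac{p_{kd}}{d},\qquad
y_k^0=\frac1{ku^k(1-u^k)},\qquad
\mathcal D=\sum_{h,m}u^{h+m}\,\chi^{\mathbb S_m}\bigl(W_0H_c^*(\M_{h,1+m})\bigr),
\]
\[
\Omega(y)=\exp\sum_{k\geq1}\Bigl(y_k(H_k-1)-\frac{p_k}{ku^k}\Bigr),\qquad
\Psi(y)=\langle\mathcal D,\Omega(y)\rangle .
\]
We regard $\Psi$ as a formal Taylor series at $y=y^0$. The series $\Omega(y^0)$ is the plethystic exponential of $\sum u^{\gamma-1}s_{(m)}$, summed over $\gamma\geq0$, $m\geq1$ with $(\gamma,m)\neq(0,1)$. It enumerates systems of clusters, and in the pairing with $\mathcal D$ the power of $u$ is the total genus. In particular the Taylor coefficients of $\Psi$ are power series in $u$.

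Let primes denote a second set of variables. Substituting $y_k=y_k^0H_k'$ allows the clusters to carry further marked points. A cluster with label zero, one point and one marking stands for a marked point on $C$ itself. The pairing then sums over all stable curves, decomposed into the component of the first marked point and the rest. The weight zero cohomology of every $\Mb_{\gamma,m}$ is the trivial representation. Hence
\[
\Psi(y^0H')=\sum_{2g+m>1}u^gs'_{(m)}=\frac{H_1'}{1-u}-1-p_1' .
\]
The series $H'_k-1$ are formal coordinates, and $p'_1=\sum_k\frac{\mu(k)}k\log H'_k$. It follows that
\begin{equation}\label{psi}
\Psi(y)=uy_1-1-\sum_k\frac{\mu(k)}k\log\frac{y_k}{y_k^0}.
\end{equation}

To obtain $e_g$ we add one distinguished cluster with label $1$, carrying the representation $(m-10,1^{10})$. The generating series of the hooks is
\[
\sum_{m>i\geq0}(-w)^is_{(m-i,1^i)}=\frac{\exp\bigl(\sum_d(1-w^d)p_d/d\bigr)-1}{1-w}=\frac{\prod_kH_k^{a_k}-1}{1-w},
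\]
where $a_k=\frac1k\sum_{d|k}\mu(k/d)(1-w^d)$. Multiplication of $\Omega$ by $H_k$ is the operator $1+\partial/\partial y_k$. Applying these operators to (\ref{psi}) at $y^0$ and taking the coefficient of $w^{10}$, we get
\begin{equation}\label{euler}
\sum_ge_gu^g=[w^{10}]\ \frac1{1-w}\sum_{k,j\geq1}\frac{\mu(k)}k\,(-1)^j(j-1)!\binom{a_k}{j}\bigl(ku^k(1-u^k)\bigr)^j .
\end{equation}
For example, $e_{11}=0$ and $e_{12}=-4$, so $H^{23}(X_{12,1})\neq0$.

Let $c_m$ be the number of permutations of $m$ letters with ten cycles. Then $c_m\geq(m-1)c_{m-1}$ and $c_m\sim(m-1)!\,(\log m)^9/9!$. Since $a_1=1-w$, the terms of (\ref{euler}) with $k=1$ contribute to $-e_g$ the sum
\[
\sum_{0\leq s\leq g/2}(-1)^s\binom{g-s}{s}\frac{c_{g-s-1}}{g-s}.
\]
Divided by $c_{g-1}/g$, the $s$-th term tends to $(-1)^s/s!$ and is at most $4/s!$ in absolute value. So the sum is asymptotic to
\[
\frac{c_{g-1}}{e\,g}\sim\frac{(g-3)!\,(\log g)^9}{9!\,e}.
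\]

The terms with $k\geq2$ contribute only if $kj\leq g$, so $j\leq g/2$. The absolute values of the coefficients of $a_k$ sum to at most $2$, and those of $j!\binom{a_k}{j}$ to at most $(j+1)!$. The coefficients of $(ku^k(1-u^k))^j$ are at most $(2k)^j\leq2^g$ in absolute value. Together these terms contribute $O\bigl(g^2\,2^g\,(\lfloor g/2\rfloor+1)!\bigr)$, which is negligible. Theorem \ref{sharp} now follows from (\ref{dim}).\qed

\end{document}
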